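\documentclass[11pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\DIV}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\begin{document}

\title{A Short Proof of Global Existence and Exponential Stability \\ for Quasilinear Thermoelastic Plates with Second Sound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lasiecka, Pokojovy and Wan showed that a hinged quasilinear Kirchhoff--Love plate with rotational inertia and Cattaneo's heat conduction has a global, exponentially decaying classical solution if the data are bounded in a high norm and small in a low one. We give a short, self-contained proof. In the variables curvature and entropy, the model is a symmetric, partially damped system of two wave equations. One constant matrix multiplier yields decay of the highest norm, while the physical energy keeps the lowest norm small. Both estimates hold for Galerkin approximations, so no local existence theory is needed. The smallness threshold is an explicit power of the bound on the high norm, and the decay constants do not depend on the data.
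\end{abstract}

\begin{center}
\begin{tabular}{p{1.0in}p{5.0in}}
\textbf{Key words:} & thermoelastic plates; Cattaneo's law; quasilinear hyperbolic systems; global classical solutions; exponential stability \\
\textbf{MSC (2020):} & Primary 35L57, 74F05, 74K20; Secondary 35A01, 35A09, 35B40
\end{tabular}
\end{center}

\section{Introduction}

Let $\Omega \subset \BR^{d}$, $d \in \{2, 3\}$, be a bounded smooth domain and let $\alpha, \beta, \gamma, \eta, \tau > 0$. The deflection $w$, the thermal moment $\theta$ and the heat flux moment $\bq$ of a plate with elastic response $K \colon \BR \to \BR$ obey
\begin{align}
w_{tt} - \gamma \triangle w_{tt} + \triangle K(\triangle w) + \alpha \triangle \theta &= 0 && \text{in } (0, \infty) \times \Omega, \label{PDE1} \\
\beta \theta_{t} + \DIV \bq - \alpha \triangle w_{t} &= 0 && \text{in } (0, \infty) \times \Omega, \label{PDE2} \\
\tau \bq_{t} + \bq + \eta \nabla \theta &= \mathbf{0} && \text{in } (0, \infty) \times \Omega, \label{PDE3}
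\end{align}
together with the boundary and initial conditions
\begin{align}
w = \triangle w = \theta &= 0 && \text{on } (0, \infty) \times \partial \Omega, \label{BC} \\
(w, w_{t}, \theta, \bq)(0, \cdot) &= (w^{0}, w^{1}, \theta^{0}, \bq^{0}) && \text{in } \Omega. \label{IC}
\end{align}
The system has no smoothing effect, and only the heat flux is damped.

Earlier work is conveniently sorted by the parameters $\gamma$ and $\tau$. For $\gamma = \tau = 0$, the linear part is parabolic, and decaying solutions of the quasilinear problem were constructed in \cite{LMS, LW}. The hyperbolic-parabolic case $\gamma > 0$, $\tau = 0$ is the subject of \cite{LPW17}. For $\gamma, \tau > 0$, the linear problem in bounded domains is exponentially stable \cite{MRSV}, and the nonlinear problem in the whole space is globally solvable for small data \cite{RU}.

The closest work is that of Lasiecka, Pokojovy and Wan \cite{LPW19}, whose main result is global existence and exponential stability for Equations \eqref{PDE1}--\eqref{IC} with data that are small in a low norm only. Their proof first builds a local theory on Kato's method. It then derives observability estimates for the system and two of its time derivatives, recovers the space derivatives, and concludes with two coupled barrier inequalities and a Datko--Pazy argument. We are not aware of another proof.

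The purpose of this article is to obtain the same result from one differential inequality and the physical energy law. Three observations make this possible.
\begin{itemize}
\item In the unknowns $z = -\triangle w$ and $\psi = \beta \theta + \alpha z$, the model is a \emph{symmetric} wave system. A single multiplier, given by a constant $2 \times 2$ matrix, then recovers the whole energy from the damping of $\psi$.

\item The hypothesis $K''(0) = 0$ of \cite{LPW19} makes the nonlinearity preserve the domain of $A^{3/2}$, where $A$ is the negative Dirichlet Laplacian, and makes the compatibility conditions linear. We may therefore estimate space derivatives directly, without boundary terms, and do so for eigenfunction Galerkin approximations.

\item The physical energy does not increase. By interpolation, it keeps all nonlinear coefficients small while the highest norm is bounded.
\end{itemize}

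The individual tools are not new. The passage to $z$ and $\DIV \bq$, and the idea of exploiting low-norm smallness by interpolation, are taken from \cite{LPW19}; see \cite{BS} for a later use of that idea. The entropy $\psi$ is a classical thermoelastic variable. Our Lyapunov functional is a perturbed energy, like the one for the linear plate in \cite{MRSV}. Its multiplier is related to the thermal multiplier of Avalos and Lasiecka \cite{AL} and is built in the manner of the skew-symmetric compensators of Shizuta and Kawashima \cite{SK}. For energy methods in quasilinear hyperbolic boundary value problems, see \cite{DH}. No result of these papers is used below. Besides standard facts on Sobolev spaces and elliptic regularity, we quote only a textbook theorem on linear wave equations, and only for continuity in time.

Section \ref{SEC_MAIN} states the results and Section \ref{SEC_TRANSFORM} derives the wave system. Section \ref{SEC_ESTIMATE} contains the a priori estimate, from which the theorems are deduced in Section \ref{SEC_GLOBAL}. The linear theorem is recorded in the Appendix.

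\section{Main Results}
\label{SEC_MAIN}

We use the solution class of \cite{LPW19} at the energy level $s = 3$. All function spaces are taken over $\Omega$, and $A = -\triangle$ has domain $H^{2} \cap H^{1}_{0}$. The letters $C$, $c$ and $\kappa$ denote positive constants that depend only on $\Omega$, $K$, $\alpha, \beta, \gamma, \eta, \tau$.

\begin{definition}
A classical solution on $[0, T]$ is a triple $(w, \theta, \bq)$ that satisfies Equations \eqref{PDE1}--\eqref{IC} and has the regularity
\begin{equation*}
w, \triangle w, \theta \in \bigcap_{m = 0}^{2} C^{m}\big([0, T], H^{3 - m} \cap H^{1}_{0}\big), \quad
w, \triangle w \in C^{3}\big([0, T], L^{2}\big), \quad
\bq \in \bigcap_{m = 0}^{2} C^{m}\big([0, T], (H^{3 - m})^{d}\big).
\end{equation*}
It is global if this holds for every $T > 0$.
\end{definition}

The size of a solution is measured by
\begin{equation*}
X(t) := \sum_{m = 0}^{3} \|\partial_{t}^{m} w(t)\|_{H^{5 - m}}^{2} + \sum_{m = 0}^{2} \Big(\|\partial_{t}^{m} \theta(t)\|_{H^{3 - m}}^{2} + \|\partial_{t}^{m} \bq(t)\|_{H^{3 - m}}^{2}\Big).
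\end{equation*}
Let $w^{m}, \theta^{m}, \bq^{m}$ be the $m$-th time derivatives at $t = 0$, computed formally from the data through Equations \eqref{PDE1}--\eqref{PDE3}. Let $X_{0}$ be the above sum evaluated on these functions.

\begin{assumption}
\label{ASSUMPTION}
\begin{enumerate}
\item $K \in C^{4}(\BR)$ with $K(0) = 0$, $K'(0) > 0$ and $K''(0) = 0$.
\item $w^{m}, \triangle w^{m}, \theta^{m} \in H^{3 - m} \cap H^{1}_{0}$ and $\bq^{m} \in (H^{3 - m})^{d}$ for $m = 0, 1, 2$, and $w^{3} \in H^{2} \cap H^{1}_{0}$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Global well-posedness]
\label{THM_GLOBAL}
There is a constant $c > 0$ with the following property. Let Assumption \ref{ASSUMPTION} hold, let $M > 0$ be arbitrary, put $\delta_{M} := c M^{-11}$, and suppose
\begin{equation}
\label{SMALL}
X_{0} < M^{2}, \qquad
\|w^{0}\|_{H^{3}}^{2} + \|w^{1}\|_{H^{2}}^{2} + \|\theta^{0}\|_{H^{1}}^{2} + \|\DIV \bq^{0}\|_{L^{2}}^{2} < \delta_{M}^{2}.
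\end{equation}
Then Equations \eqref{PDE1}--\eqref{IC} have a global classical solution, and $K'(\triangle w) \geq K'(0)/2$ everywhere. Every classical solution on an interval $[0, T]$ with the same data is a restriction of it.
\end{theorem}

\begin{theorem}[Exponential stability]
\label{THM_DECAY}
There are constants $C, \kappa > 0$, independent of $M$ and of the data, such that the solution in Theorem \ref{THM_GLOBAL} satisfies
\begin{equation*}
X(t) \leq C e^{-\kappa t} X_{0} \quad \text{ for } t \geq 0.
\end{equation*}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.6 and 2.8 of \cite{LPW19} (arXiv numbering). By uniqueness, the maximal local solution considered there is our global one, so $T_{\max} = \infty$. The additional hypotheses made there, initial ellipticity and a bound on $\|\triangle w^{0}\|_{L^{\infty}}$, need not be imposed separately. The large-data local theory of \cite{LPW19} is neither used nor reproved.

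The decay estimate in \cite{LPW19} is written with $X_{0}^{3/2}$ in place of $X_{0}$. For nonzero data, that form follows from ours with the constant $C X_{0}^{-1/2}$, which is at most $C$ if $X_{0} \geq 1$. With the power $3/2$, no constant can serve for all data, because $X(0) = X_{0}$ and $X_{0} > 0$ can be arbitrarily small (take $w^{0} = w^{1} = \theta^{0} = 0$ and $\bq^{0}$ constant).
\end{remark}

\section{Equivalent Transformation}
\label{SEC_TRANSFORM}

\emph{Notation.} Let $(e_{j})$ be an $L^{2}$-orthonormal basis of eigenfunctions of $A$, with eigenvalues $\lambda_{j}$. For $k \in \BR$, let $V_{k}$ be the completion of their span with respect to
\begin{equation*}
\inner{v, \tilde{v}}_{k} := \sum_{j} \lambda_{j}^{k} \inner{v, e_{j}} \inner{\tilde{v}, e_{j}}, \qquad \|v\|_{k}^{2} := \inner{v, v}_{k},
\end{equation*}
where $\inner{\cdot, \cdot}$ is the $L^{2}$-product. The same symbols are used for $\BR^{2}$-valued functions. By elliptic regularity,
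\begin{equation*}
V_{0} = L^{2}, \quad V_{1} = H^{1}_{0}, \quad V_{2} = H^{2} \cap H^{1}_{0}, \quad V_{3} = \{v \in H^{3} \,|\, v, \triangle v \in H^{1}_{0}\}
\end{equation*}
with equivalent norms, and $\inner{v, \tilde{v}}_{3} = \inner{\nabla \triangle v, \nabla \triangle \tilde{v}}$. By interpolation, $V_{k} \hookrightarrow H^{k}$ for $0 \leq k \leq 3$. Since $d \leq 3$, this gives
\begin{equation}
\label{EMBED}
V_{11/4} \hookrightarrow W^{2, 4} \cap C^{1}(\bar{\Omega}), \qquad V_{7/4} \hookrightarrow C(\bar{\Omega}).
\end{equation}
For a pair $U = (u, v)$, put $|U|_{k}^{2} := \|u\|_{k}^{2} + \|v\|_{k - 1}^{2}$. H\"older's inequality for the series yields
\begin{equation}
\label{INTERPOLATION}
|U|_{11/4} \leq |U|_{0}^{1/12} \, |U|_{3}^{11/12}.
\end{equation}

Set $a := K'(0)$ and $F(z) := -K(-z) - az$. Then $F \in C^{4}(\BR)$ and $F(0) = F'(0) = F''(0) = 0$. The first lemma contains the only nonlinear computation of the paper.

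\begin{lemma}
\label{LEM_F}
If $z \in H^{3} \cap H^{1}_{0}$, then $F(z) \in V_{3}$ and
\begin{equation}
\label{CHAIN}
\nabla \triangle F(z) = F'(z) \nabla \triangle z + R(z), \quad
R(z) := F''(z) \big(\triangle z \, \nabla z + 2 \nabla^{2} z \, \nabla z\big) + F'''(z) |\nabla z|^{2} \nabla z.
\end{equation}
If, in addition, $z \in V_{3}$ and $\|z\|_{11/4} \leq 1$, then
\begin{equation}
\label{TAME}
\|F(z)\|_{3} + \|R(z)\|_{H^{1}} \leq C \|z\|_{11/4} \|z\|_{3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $F(z) \in H^{3} \cap H^{1}_{0}$ and $\triangle F(z) = F'(z) \triangle z + F''(z) |\nabla z|^{2}$. The factors $F'(z)$ and $F''(z)$ belong to $C^{1}(\bar{\Omega})$ and vanish on $\partial \Omega$, while $\triangle z, |\nabla z|^{2} \in H^{1}$. Hence $\triangle F(z) \in H^{1}_{0}$, and one more differentiation gives \eqref{CHAIN}. If $\|z\|_{11/4} \leq 1$, then $z$ and $\nabla z$ are bounded by \eqref{EMBED}, so that pointwise
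\begin{equation*}
|F'(z)| \leq C |z|, \qquad |R(z)| + |\nabla R(z)| \leq C \big(|\nabla z| |\nabla^{3} z| + |\nabla^{2} z|^{2} + |\nabla z|^{2}\big).
\end{equation*}
The left-hand side of \eqref{TAME} is thus at most $C \big(\|z\|_{C^{1}(\bar{\Omega})} \|z\|_{3} + \|z\|_{W^{2, 4}}^{2}\big)$, and \eqref{EMBED} applies again.
\end{proof}

We now introduce the unknown
\begin{equation}
\label{UNKNOWN}
u = (z, \psi) := (Aw, \; \beta \theta + \alpha A w).
\end{equation}
Equation \eqref{PDE2} states that $\psi_{t} = -\DIV \bq$. Equation \eqref{PDE1} and the divergence of Equation \eqref{PDE3} therefore read
\begin{equation*}
(\gamma + A^{-1}) z_{tt} + A \big(az - \alpha \theta + F(z)\big) = 0, \qquad
\tfrac{\tau}{\eta} \psi_{tt} + \tfrac{1}{\eta} \psi_{t} + A \theta = 0,
\end{equation*}
where $\theta = (\psi - \alpha z)/\beta$. In vector form,
\begin{equation}
\label{WAVE}
B u_{tt} + D u_{t} + A \big(S u + f(u)\big) = 0, \qquad (u, u_{t})(0) = U^{0} := (u^{0}, u^{1}),
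\end{equation}
with $u^{m} := (A w^{m}, \beta \theta^{m} + \alpha A w^{m})$, $f(u) := (F(z), 0)$ and
\begin{equation*}
B := \begin{pmatrix} \gamma + A^{-1} & 0 \\ 0 & \tau/\eta \end{pmatrix}, \quad
D := \begin{pmatrix} 0 & 0 \\ 0 & 1/\eta \end{pmatrix}, \quad
S := \begin{pmatrix} a + \alpha^{2}/\beta & -\alpha/\beta \\ -\alpha/\beta & 1/\beta \end{pmatrix}.
\end{equation*}
The operator $B$ is bounded, self-adjoint and coercive on each $V_{k}$. The matrix $S$ is symmetric and positive definite, since
\begin{equation}
\label{POSITIVE}
S u \cdot u = a z^{2} + \beta^{-1} (\psi - \alpha z)^{2}.
\end{equation}

\begin{lemma}
\label{LEM_EQUIV}
Let Assumption \ref{ASSUMPTION} and the bounds \eqref{SMALL} hold.
\begin{enumerate}
\item $U^{0} \in V_{3} \times V_{2}$, with $|U^{0}|_{3} \leq C X_{0}^{1/2}$ and $|U^{0}|_{0} \leq C \delta_{M}$.

\item A classical solution on $[0, T]$ gives, via \eqref{UNKNOWN}, a solution $u \in C^{1}([0, T], V_{2}) \cap C^{2}([0, T], V_{1})$ of Equation \eqref{WAVE}.

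\item Conversely, if $u \in \bigcap_{m = 0}^{3} C^{m}([0, \infty), V_{3 - m})$ solves Equation \eqref{WAVE}, then
\begin{equation*}
w := A^{-1} z, \quad \theta := \frac{\psi - \alpha z}{\beta}, \quad
\bq := \nabla A^{-1} \psi_{t} + e^{-t/\tau} \big(\bq^{0} + \nabla A^{-1} \DIV \bq^{0}\big)
\end{equation*}
is a global classical solution, and
\begin{equation}
\label{XBOUND}
X(t) \leq C \sum_{m = 0}^{3} \|\partial_{t}^{m} u(t)\|_{3 - m}^{2} + C e^{-2t/\tau} X_{0}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. By assumption, $u^{m} \in H^{3 - m} \cap H^{1}_{0}$ for $m = 0, 1, 2$. The formal derivatives satisfy Equation \eqref{WAVE} at $t = 0$, that is, $S A u^{0} = -B u^{2} - D u^{1} - A f(u^{0})$. The right-hand side lies in $H^{1}_{0}$ by Lemma \ref{LEM_F}, so $u^{0} \in V_{3}$. The two bounds follow from the definition of $u^{0}$ and from $u^{1} = (A w^{1}, -\DIV \bq^{0})$.

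2. This is the computation preceding the lemma.

3. Since $\DIV \nabla A^{-1} = -\Id$ and $\psi_{t}(0) = -\DIV \bq^{0}$, we have $\bq(0) = \bq^{0}$ and $\DIV \bq = -\psi_{t}$. The latter is Equation \eqref{PDE2}. The first row of \eqref{WAVE} is Equation \eqref{PDE1}, and the second row gives
$\tau \bq_{t} + \bq = \nabla A^{-1} (\tau \psi_{tt} + \psi_{t}) = -\eta \nabla \theta$.
The regularity and \eqref{XBOUND} hold because $A^{-1} \colon H^{k} \to H^{k + 2} \cap H^{1}_{0}$ is bounded for $k = 0, \dots, 3$.
\end{proof}

\section{A Priori Estimate}
\label{SEC_ESTIMATE}

Let $P_{n}$ be the projection onto the span of $e_{1}, \dots, e_{n}$. It is orthogonal in each $V_{k}$ and commutes with $A$, $B$, $D$ and $S$. The Galerkin system
\begin{equation}
\label{GALERKIN}
B u_{tt} + D u_{t} + A \big(S u + P_{n} f(u)\big) = 0, \qquad (u, u_{t})(0) = P_{n} U^{0}
\end{equation}
is an ODE with a locally Lipschitz nonlinearity in the range of $P_{n}$. Its solutions are smooth in $x$, which justifies all computations in this section. We write $U := (u, u_{t})$ and $\mu(t) := |U(t)|_{11/4}$.

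\begin{lemma}[Stabilization]
\label{LEM_APRIORI}
There are $\mu_{0} \in (0, 1]$, $C_{0} \geq 1$ and $\kappa_{0} > 0$, independent of $n$, $T$ and the data, such that a solution of Equation \eqref{GALERKIN} with $\mu \leq \mu_{0}$ on $[0, T]$ satisfies
\begin{equation}
\label{APRIORI}
|U(t)|_{0} \leq C_{0} |U^{0}|_{0}, \qquad |U(t)|_{3} \leq C_{0} e^{-\kappa_{0} t} |U^{0}|_{3} \qquad \text{ for } t \in [0, T].
\end{equation}
\end{lemma}

\begin{proof}
In view of \eqref{EMBED}, we can take $\mu_{0} \leq 1$ so small that $\mu \leq \mu_{0}$ implies
\begin{equation}
\label{ELLIPTIC}
|F'(\xi)| \leq a/2 \quad \text{ for } |\xi| \leq \|z\|_{L^{\infty}}.
\end{equation}
For $k \in \{0, 3\}$, the energy $E_{k} := \frac{1}{2} \inner{B u_{t}, u_{t}}_{k - 1} + \frac{1}{2} \inner{S u, u}_{k}$ is equivalent to $|U|_{k}^{2}$. Multiplying Equation \eqref{GALERKIN} by $u_{t}$ in $V_{k - 1}$, we obtain
\begin{equation}
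\label{ENERGY}
E_{k}' + \tfrac{1}{\eta} \|\psi_{t}\|_{k - 1}^{2} + \inner{F(z), z_{t}}_{k} = 0.
\end{equation}

\emph{Step 1: The physical energy.}
Let $\Phi(z) := \int_{0}^{z} F(\xi) \dd \xi$. By \eqref{ENERGY} with $k = 0$, the quantity $E_{0} + \int_{\Omega} \Phi(z) \dd x$ does not increase. By \eqref{ELLIPTIC} and \eqref{POSITIVE}, $\int_{\Omega} |\Phi(z)| \dd x \leq \frac{a}{4} \|z\|_{0}^{2} \leq \frac{1}{2} E_{0}$. Hence $E_{0}(t) \leq 3 E_{0}(0)$, which gives the first bound in \eqref{APRIORI}.

\emph{Step 2: The highest energy.}
Let $Q := \frac{1}{2} \int_{\Omega} F'(z) |\nabla \triangle z|^{2} \dd x$, so that $|Q| \leq C \mu E_{3}$. Using \eqref{CHAIN} and $\triangle z_{t} = 0$ on $\partial \Omega$, we find
\begin{equation*}
\inner{F(z), z_{t}}_{3} = Q' - \frac{1}{2} \int_{\Omega} F''(z) z_{t} |\nabla \triangle z|^{2} \dd x - \inner{\DIV R(z), \triangle z_{t}}.
\end{equation*}
By \eqref{EMBED} and \eqref{TAME}, the last two terms are at most $C \mu E_{3}$ in absolute value. Thus \eqref{ENERGY} yields
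\begin{equation}
\label{TOP}
(E_{3} + Q)' \leq -\tfrac{1}{\eta} \|\psi_{t}\|_{2}^{2} + C \mu E_{3}.
\end{equation}

\emph{Step 3: The multiplier.}
Define
\begin{equation*}
G := \Id + \frac{2 \beta}{\alpha} \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} S, \qquad I := \inner{B u_{t}, G u}_{2}.
\end{equation*}
The matrix $G$ has two properties: $\inner{S u, G u}_{3} = \inner{S u, u}_{3}$ by skew-symmetry, and $G_{11} = -1$ because $S_{21} = -\alpha/\beta$. Equation \eqref{GALERKIN} and the first property give
\begin{equation*}
I' = -2 E_{3} + \inner{B u_{t}, (G + \Id) u_{t}}_{2} - \inner{D u_{t}, G u}_{2} - \inner{f(u), G u}_{3}.
\end{equation*}
Since $B$ is diagonal and $(G + \Id)_{11} = 0$, every summand of the two middle terms contains a factor $\psi_{t}$. These terms are therefore bounded by $C \|\psi_{t}\|_{2} E_{3}^{1/2}$. The last term is bounded by $C \mu E_{3}$ due to \eqref{TAME}. By Young's inequality, there is a constant $C_{1}$ such that
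\begin{equation}
\label{MULTIPLIER}
I' \leq -E_{3} + C_{1} \|\psi_{t}\|_{2}^{2} + C \mu E_{3}, \qquad |I| \leq C_{1} E_{3}.
\end{equation}

\emph{Step 4: Decay.}
Fix $\varepsilon := C_{1}^{-1} \min\{1/\eta, 1/4\}$ and put $L := E_{3} + Q + \varepsilon I$. From \eqref{TOP} and \eqref{MULTIPLIER},
\begin{equation*}
L' \leq (-\varepsilon + C \mu) E_{3}, \qquad |L - E_{3}| \leq \big(\tfrac{1}{4} + C \mu\big) E_{3}.
\end{equation*}
Decrease $\mu_{0}$ so that $C \mu_{0} \leq \min\{\varepsilon/2, 1/4\}$. Then $\frac{1}{2} E_{3} \leq L \leq \frac{3}{2} E_{3}$ and $L' \leq -\frac{\varepsilon}{3} L$. This proves the second bound in \eqref{APRIORI} with $\kappa_{0} = \varepsilon/6$.
\end{proof}

\section{Global Existence and Long-Time Behavior: Proof of Theorems \ref{THM_GLOBAL} and \ref{THM_DECAY}}
\label{SEC_GLOBAL}

By Lemma \ref{LEM_EQUIV}.1, $|U^{0}|_{0} |U^{0}|_{3}^{11} \leq C \delta_{M} M^{11} = C c$. We fix $c$ so small that
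\begin{equation}
\label{THRESHOLD}
C_{0} |U^{0}|_{0}^{1/12} |U^{0}|_{3}^{11/12} \leq \mu_{0}/2.
\end{equation}

\emph{Step 1: Global approximate solutions.}
Let $u_{n}$ be the maximal solution of Equation \eqref{GALERKIN}. By \eqref{INTERPOLATION} and \eqref{THRESHOLD}, it starts with $\mu(0) \leq \mu_{0}/2$. As long as $\mu \leq \mu_{0}$, the estimates \eqref{INTERPOLATION}, \eqref{APRIORI} and \eqref{THRESHOLD} show that $\mu \leq \mu_{0}/2$. So $\mu$ never reaches $\mu_{0}$. Hence $u_{n}$ is global and satisfies \eqref{APRIORI} for all $t \geq 0$.

\medskip

\emph{Step 2: Passage to the limit.}
The functions $U_{n} = (u_{n}, \partial_{t} u_{n})$ are uniformly bounded in $V_{3} \times V_{2}$. By \eqref{GALERKIN} and \eqref{TAME}, their time derivatives are uniformly bounded in $V_{2} \times V_{1}$. By interpolation, they are equicontinuous with values in $V_{11/4} \times V_{7/4}$, a space into which $V_{3} \times V_{2}$ embeds compactly. The Arzel\`a--Ascoli theorem provides a subsequence that converges in this space, locally uniformly in $t \geq 0$, to some $U = (u, u_{t})$. In particular, $f(u_{n}) \to f(u)$ in $L^{2}$, locally uniformly in time. Testing with each $e_{j}$ shows that $u$ solves Equation \eqref{WAVE}. By weak lower semicontinuity, $U$ inherits \eqref{APRIORI} and $\mu \leq \mu_{0}$ at every time, and so it satisfies \eqref{ELLIPTIC}. Consequently, $K'(-z) = a + F'(z) \geq a/2$.

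\medskip

\emph{Step 3: Continuity in time.}
Fix $T > 0$ and let $y := \triangle u$. Then $y \in L^{\infty}(0, T; V_{1})$, $y_{t} \in L^{\infty}(0, T; V_{0})$ and $(y, y_{t})(0) \in V_{1} \times V_{0}$. We apply $-A$ to Equation \eqref{WAVE} and use \eqref{CHAIN} to get, for all $v = (v_{1}, v_{2}) \in V_{1}$,
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t} \inner{B y_{t}, v} + \mathfrak{a}(t; y, v) = \inner{g, v},
\end{equation*}
where
\begin{equation*}
\mathfrak{a}(t; y, v) := \inner{S y, v}_{1} + \int_{\Omega} F'(z(t)) \nabla y_{1} \cdot \nabla v_{1} \dd x, \qquad
g := \big(\DIV R(z), 0\big) - D y_{t}.
\end{equation*}
Here $g \in L^{\infty}(0, T; V_{0})$ by \eqref{TAME}. The form $\mathfrak{a}$ is symmetric, and it is coercive on $V_{1}$ by \eqref{POSITIVE} and \eqref{ELLIPTIC}. It is $C^{1}$ in $t$, because $z \in C^{1}([0, T], C(\bar{\Omega}))$ by Step 2 and \eqref{EMBED}. Theorem \ref{THM_LINEAR} applies with $V = V_{1}$, with $H = V_{0}$ carrying the product $\inner{B \cdot, \cdot}$, and with $h = B^{-1} g$. It gives $y \in C([0, T], V_{1}) \cap C^{1}([0, T], V_{0})$, that is, $u \in C([0, T], V_{3}) \cap C^{1}([0, T], V_{2})$.

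Since $F \in C^{4}$ and $d \leq 3$, the map $z \mapsto F(z)$ is continuous on $H^{3}$ and continuously differentiable on $H^{2}$. Hence $f(u) \in C([0, T], V_{3}) \cap C^{1}([0, T], V_{2})$. Equation \eqref{WAVE} now gives first $u_{tt} \in C([0, T], V_{1})$ and then $u_{tt} \in C^{1}([0, T], V_{0})$. By Lemma \ref{LEM_EQUIV}.3, we have a global classical solution.

\medskip

\emph{Step 4: Exponential stability.}
Recall that $H^{2}$ is an algebra and that $\|F'(z)\|_{H^{2}} \leq C$, since $\mu \leq 1$. Equation \eqref{WAVE}, its time derivative and \eqref{TAME} imply
\begin{equation*}
\|u_{tt}\|_{1} \leq C \big(|U|_{3} + \|F(z)\|_{3}\big) \leq C |U|_{3}, \qquad
\|u_{ttt}\|_{0} \leq C \big(\|u_{tt}\|_{0} + \|u_{t}\|_{2} + \|F'(z) z_{t}\|_{2}\big) \leq C |U|_{3}.
\end{equation*}
Together with \eqref{XBOUND}, \eqref{APRIORI} and Lemma \ref{LEM_EQUIV}.1, this yields $X(t) \leq C e^{-\kappa t} X_{0}$ with $\kappa = 2 \min\{\kappa_{0}, 1/\tau\}$.

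\medskip

\emph{Step 5: Uniqueness.}
Take any classical solution on $[0, T]$ with the same data, and let $\tilde{u} = (\tilde{z}, \tilde{\psi})$ be the solution of Equation \eqref{WAVE} given by Lemma \ref{LEM_EQUIV}.2. For $v := u - \tilde{u}$, we have
\begin{equation*}
F(z) - F(\tilde{z}) = b v_{1}, \qquad b := \int_{0}^{1} F'(\tilde{z} + \xi v_{1}) \dd \xi \in C^{1}\big([0, T], C(\bar{\Omega})\big).
\end{equation*}
Multiplying the difference of the two equations by $v_{t}$ in $V_{-1}$, we obtain
\begin{equation*}
\mathcal{E}' \leq \int_{\Omega} b_{t} v_{1}^{2} \dd x \qquad \text{ for } \qquad
\mathcal{E} := \inner{B v_{t}, v_{t}}_{-1} + \inner{S v, v} + \int_{\Omega} b v_{1}^{2} \dd x.
\end{equation*}
Let $[0, t_{0}]$ be the largest interval on which $(v, v_{t})$ vanishes, and suppose $t_{0} < T$. Since $b(t_{0}) = F'(z(t_{0})) \geq -a/2$, we have $b \geq -3a/4$ on some interval $[t_{0}, t_{1}]$ with $t_{1} > t_{0}$. There, $\mathcal{E}$ is equivalent to $|(v, v_{t})|_{0}^{2}$ by \eqref{POSITIVE}, and Gronwall's inequality gives $\mathcal{E} = 0$. This contradicts the choice of $t_{0}$. Thus $u = \tilde{u}$, so the components $w$ and $\theta$ of the two solutions agree. Finally, $\bq$ is determined by $\theta$ and $\bq^{0}$ through the linear ODE \eqref{PDE3}. Both theorems are proved. \qed

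\begin{remark}
Smallness entered only through \eqref{THRESHOLD}, which involves the norm $|U^{0}|_{0}$ of the physical energy. The condition $K''(0) = 0$ was used only in Lemma \ref{LEM_F}, to make $\triangle F(z)$ vanish on the boundary.
\end{remark}

\appendix

\section{Well-Posedness for Linear Wave Equations}

The following result, used in Step 3 of Section \ref{SEC_GLOBAL}, is \cite[Chapter 3, Theorems 8.1 and 8.2]{LM}.

\begin{theorem}[Lions--Magenes]
\label{THM_LINEAR}
Let $V \hookrightarrow H$ be separable Hilbert spaces with $V$ dense in $H$. For $t \in [0, T]$, let $\mathfrak{a}(t; \cdot, \cdot)$ be a bounded symmetric bilinear form on $V$. Suppose that $\mathfrak{a}(\cdot\,; y, v) \in C^{1}([0, T])$ for all $y, v \in V$, and that $\mathfrak{a}(t; v, v) \geq \nu \|v\|_{V}^{2}$ for some $\nu > 0$ and all $t$, $v$. Given $h \in L^{2}(0, T; H)$, $y^{0} \in V$ and $y^{1} \in H$, there is exactly one $y \in L^{2}(0, T; V)$ with $y_{t} \in L^{2}(0, T; H)$ such that
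\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t} (y_{t}, v)_{H} + \mathfrak{a}(t; y, v) = (h, v)_{H} \quad \text{ for all } v \in V, \qquad y(0) = y^{0}, \quad y_{t}(0) = y^{1}.
\end{equation*}
This solution belongs to $C([0, T], V) \cap C^{1}([0, T], H)$.
\end{theorem}

\end{document}
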